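\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newcommand{\R}{\mathrm{R}}
\newcommand{\T}{\mathrm{T^2}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{\bf Stable Reconstruction of Garcia-Salcedo Ghost and
Generalized Ghost Dark Energy in $f(\R,\T)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines which models $f(\R,\T)=f_1(\R)+f_2(\T)$
reproduce the Garcia-Salcedo ghost and generalized ghost dark energy
without negative-energy, gradient or tachyonic modes. We consider a
flat Friedmann-Robertson-Walker universe with conserved dust. Instead
of assuming a scale factor, we use the exact histories that run from
the matter era to a de Sitter state. The reconstructions of the form
$\R+2f(\T)$ are found in closed form and are always unstable. For
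general $f_1$, we prove a necessary and sufficient condition on $f_2$
for a stable reconstruction to exist and we find all of them. For
$f_2=\beta_3(\T)^n$ with $n>\frac12$ and $\beta_3\neq0$, the condition
is $\beta_3<0$ and $n<(7+\sqrt{73})/24$. Both dark energy models admit
reconstructions that are stable at all times and approach general
relativity at high curvature. In the Garcia-Salcedo case, such a
reconstruction crosses the phantom divide and needs both a nonlinear
$f_1$ and the $\T$ term. In the generalized case, we give an
elementary example and a lower bound on the variation of $f_\R$ that
stability requires.
\end{abstract}

\section{Introduction}

Distance measurements and the microwave background show that the
cosmic expansion is speeding up, and the component held responsible is
called dark energy (DE). Ghost dark energy (GDE) attributes it to the
Veneziano ghost of quantum chromodynamics, which gives a density
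proportional to the Hubble parameter $H$ and of the observed magnitude
\cite{UZ}. Two refinements are in common use. The generalized model
(GGDE) has density $\alpha H+\beta H^2$ \cite{Cai2}. The
Garcia-Salcedo model accounts for the motion of the trapping horizon
and has density $\eta H(1+\dot H/2H^2)$ \cite{Feng,GS}. The standing
objection to GDE is its instability. As an adiabatic fluid it has a
negative squared sound speed \cite{Cai1}, and in the Garcia-Salcedo
model the de Sitter state is only a saddle point \cite{GS}.

It is therefore natural to ask whether modified gravity can produce
the same expansion without the instability. Energy-momentum squared
gravity, or $f(\R,\T)$ theory, lets the action depend on the Ricci
scalar $\R$ and on $\T=T^{\mu\nu}T_{\mu\nu}$ \cite{KK}. Roshan and
Shojai \cite{RS} and Board and Barrow \cite{BB} developed its
cosmology. Akarsu et al \cite{Akarsu} showed that an additive function
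of $\T$ amounts to a redefinition of the matter source. They also
pointed out that the field equations in common use omit a term
required by the variational principle.

Khodam-Mohammadi et al \cite{Khodam} reconstructed $f(\R)$ gravity
from GDE for assumed scale factors, and Zubair and Abbas \cite{ZA}
treated $f(\R,\mathrm T)$ gravity. Gul et al \cite{Gul} reconstructed
the models $\R+2f(\T)$ and $f_1(\R)+\beta_3\T$ from the Garcia-Salcedo
GDE and the GGDE on a big rip background. They found three of the four
resulting models unstable and the fourth not viable. Saaidi et al
\cite{Saaidi} reported a positive squared sound speed at the present
time for GDE in $f(\R)$ gravity, taking $f_\R$ to be a power of the
scale factor. Sharif et al \cite{SGH} recently reported a positive one
for holographic DE in $f(\R,\T)$ gravity. The sound speed in these
works is the ratio $\dot P_{DE}/\dot\rho_{DE}$. This is a background
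quantity, and for nonlinear $f_1$ it is not the speed of any
propagating mode.

The propagating modes are taken into account in the designer approach
to pure $f(\R)$ gravity, where a linear equation is integrated
numerically for a given $H$ \cite{SHS}. He and Wang \cite{HW} solved
that equation for the $\Lambda$CDM history. The work closest to ours
in method is that of Campanella Galanti and Piattella \cite{CP}. For
$\Lambda$CDM with radiation, they obtained the one-parameter family of
reconstructions regular at the de Sitter point and checked its
stability numerically. They noted that a single member returns to
general relativity (GR) at high curvature and that it has the least
variation of $f_\R$. The linear equation, its matter-era exponents and
this one-parameter structure are thus known, and we make use of them.

Here we solve the stability problem for both functional forms of
\cite{Gul}, with $f_2$ arbitrary and no ansatz for the scale factor.
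The main result is a criterion, Eq.(\ref{crit}), that is necessary and
sufficient for the existence of a reconstruction stable at all times.
It is proved for a class of histories that contains both ghost models,
and it yields stable theories for both. To our knowledge the
criterion, these theories and the exact Garcia-Salcedo history are
new. Section \textbf{2} gives the field equations and the stability
conditions, and shows that a big rip background cannot satisfy them.
Section \textbf{3} derives the exact histories and the $\R+2f(\T)$
models. Section \textbf{4} proves the criterion and applies it.
Section \textbf{5} collects the results and their limitations.

\section{Energy-Momentum Squared Gravity}

We use the signature $(-,+,+,+)$, set $\kappa^2=1$ and take the action
\begin{equation}\label{action}
\mathrm S=\int d^4x\sqrt{-g}\,\Big(\frac12f(\R,\T)+\mathbb L_m\Big),
\qquad f=f_1(\R)+f_2(\T).
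\end{equation}
The matter is dust, so that
$T_{\mu\nu}=\rho\,\mathbb U_\mu\mathbb U_\nu$, $\T=\rho^2$ and
$\mathbb L_m=-\rho$. In the variational principle for a fluid, the
current $\sqrt{-g}\rho\,\mathbb U^\mu$ is conserved and is held fixed
when the metric is varied. This gives
$\delta\rho=\frac12\rho(g_{\mu\nu}+\mathbb U_\mu\mathbb U_\nu)\delta
g^{\mu\nu}$ \cite{Akarsu,Brown}. With $F=f_{1\R}$, the field equations
are
\begin{equation}\label{field}
F\R_{\mu\nu}-\frac12f_1g_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)F
=(\varepsilon+p)\mathbb U_\mu\mathbb U_\nu+pg_{\mu\nu},
\end{equation}
where
\begin{equation}\label{fluid}
\varepsilon=\rho-\frac12f_2(\rho^2),\qquad
h=\frac{d\varepsilon}{d\rho}=1-\rho f_{2\T},\qquad
p=\rho h-\varepsilon.
\end{equation}
The source is a barotropic fluid with specific enthalpy $h$ and
squared sound speed
\begin{equation}\label{sound}
\nu_s^2=\frac{dp}{d\varepsilon}=\frac{d\ln h}{d\ln\rho}.
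\end{equation}
No term has been dropped in Eq.(\ref{field}). The truncated equations
used in \cite{Gul} are treated in section \textbf{4.3}.

For the flat Friedmann-Robertson-Walker (FRW) metric with scale factor
$a$, we have $\R=6(\dot H+2H^2)$, $\dot\rho+3H\rho=0$ and
\begin{align}
&f_1=F\R+2\varepsilon-6H(HF+\dot F),\label{fr1}\\
&\ddot F-H\dot F+2\dot HF=-\rho h.\label{fr2}
\end{align}
Conversely, let $H$ and $f_2$ be given, let $F$ solve Eq.(\ref{fr2})
and define $f_1$ by Eq.(\ref{fr1}). Then
$\dot f_1-F\dot\R=-6H(\ddot F-H\dot F+2\dot HF+\rho h)=0$. If $\R$ is
strictly monotonic, $f_1$ is therefore a function of $\R$ with
derivative $F$. Reconstruction thus reduces to Eq.(\ref{fr2}).

When $F>0$ and $f_{1\R\R}\neq0$, the metric $Fg_{\mu\nu}$ brings the
action to that of GR with a canonical scalar, the scalaron, coupled to
the fluid without derivatives \cite{DFT}. The tensor modes and the
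scalaron then have positive kinetic energy and travel at the speed of
light. The sound waves have inertia $\varepsilon+p=\rho h$ and squared
speed (\ref{sound}). The standard stability conditions are accordingly
\cite{CP,DFT,DK}
\begin{align}
&h>0,\qquad 0\le\nu_s^2\le1,\label{S1}\\
&F>0,\qquad f_{1\R\R}>0,\qquad
M^2\equiv\frac13\Big(\frac{F}{f_{1\R\R}}-\R\Big)>0,\label{S2}
\end{align}
where $M$ is the scalaron mass. They exclude negative-energy,
gradient, superluminal and tachyonic modes, while allowing the usual
Jeans growth. We call $f_2$ \emph{admissible} if $h$ and $\nu_s^2$ are
continuous and satisfy (\ref{S1}) for $0\le\rho<\infty$. We call a
reconstruction \emph{stable} if, in addition, (\ref{S2}) holds along
the whole history, including its end point $\rho=0$. For $f_1=\R$
there is no scalaron and only (\ref{S1}) is required.

Consider first the scale factor $a=a_\circ(t_s-t)^{-m}$, $m>0$, of
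\cite{Gul}. It has $H\to\infty$ while $\rho\to0$, so it solves
$3H^2=\rho+\rho_{GDE}$ for neither ghost model. It is also
incompatible with stability. For $f_1=\R$, Eq.(\ref{fr2}) gives
$\rho h=-2\dot H<0$. Otherwise put $y=d\ln F/d\ln a$. Since
$\R\propto H^2\propto a^{2/m}$, the conditions (\ref{S2}) require
$0<y<2/m$, while Eq.(\ref{fr2}) with $h>0$ gives
\begin{equation}\label{rip}
\frac{dy}{d\ln a}<-\Big[y^2+\frac ym+\Big(\frac2m-y\Big)\Big].
\end{equation}
The bracket has a positive minimum on $[0,2/m]$, so $y$ leaves this
interval after finitely many e-folds. For $m\ge5$ the minimum is
$6/m^2$ and stability lasts at most $m/3$ e-folds. Hence no choice of
$f_1$ and $f_2$ is stable on this background.

We therefore work with exact solutions of $3H^2=\rho+\rho_{GDE}$ for
which $H$ tends to a constant $H_\infty>0$. We write
\begin{equation}\label{vars}
H=H_\infty x(r),\qquad \rho=\rho_*r,\qquad \rho_*=3bH_\infty^2,\qquad
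E=x^2,
\end{equation}
where the constant $b>0$ is fixed below for each model. The far past
is $r\to\infty$ and the de Sitter state is $r=0$. A prime denotes
$d/dr$, and $\theta=r\,d/dr=-\frac13\,d/d\ln a$. The equation of state
(EoS) parameter is given by $1+\omega_{GDE}=\theta\rho_{GDE}/\rho_{GDE}$.
Two functions of the history will control the stability,
\begin{equation}\label{cD}
c=\frac{rE''}{E'},\qquad
\cD=\theta^2(1-\theta)E+\frac{\theta x}{x}(1-c)\,\theta E.
\end{equation}
The curvature is
\begin{equation}\label{curv}
\R=3H_\infty^2\cR,\qquad \cR=4E-3\theta E,\qquad \cR'=E'(1-3c).
\end{equation}

\section{Reconstruction of $\R+2f(\T)$ Gravity Model}

For $f_1=\R$ and $f_2=2f(\T)$, Eq.(\ref{fr1}) reads $3H^2=\rho-f$. The
reconstruction is therefore unique,
\begin{equation}\label{unique}
f(\T)=-\rho_{GDE}\big|_{\rho=\sqrt{\T}},\qquad h=\frac{E'}{b},\qquad
\nu_s^2=c.
\end{equation}
This is the fluid description of a modified Friedmann equation given
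by Gondolo and Freese \cite{GF}. We now evaluate it for the two models
and also obtain the bounds on $c$ and $\cD$ needed in section
\textbf{4}.

\subsection{Garcia-Salcedo GDE Model}

Here $\rho_{GDE}=\eta H(1+\dot H/2H^2)$ with $\eta>0$. Taking $b=1$
and $H_\infty=\eta/3$, the Friedmann equation becomes the Riccati
equation
\begin{equation}\label{ric}
x^2=r+x-\frac32\theta x.
\end{equation}
The substitution $x=\frac32\theta Y/Y$ turns it into
$\theta^2Y-\frac23\theta Y=\frac49rY$. In terms of modified Bessel
functions, the solution is
\begin{equation*}
Y=r^{1/3}\big[C_1I_{2/3}(\zeta)+C_2I_{-2/3}(\zeta)\big],\qquad
\zeta=\frac43\sqrt r.
\end{equation*}
If $C_2\ne0$, then $Y$ has a nonzero limit and $x\to0$ as $r\to0$.
Hence exactly one history ends in a de Sitter state, the one with
$C_2=0$. It is the orbit that enters the saddle point found in
\cite{GS}. We use the product
$I_{2/3}(\zeta)\propto\zeta^{2/3}\prod_k(1+\zeta^2/j_k^2)$, where
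$j_k$ are the positive zeros of $J_{2/3}$ \cite{NIST}, to obtain
\begin{equation}\label{xGS}
x=\sqrt r\,\frac{I_{-1/3}(\zeta)}{I_{2/3}(\zeta)}
=1+\frac32\sum_{k=1}^\infty\tau_k,\qquad
\tau_k=\frac{r}{r+\frac{9}{16}j_k^2}.
\end{equation}
Since $j_k\sim\pi k$, the series may be differentiated term by term,
and $x'>0$ for $r\ge0$. Equation (\ref{ric}) at small $r$ and the
large-argument expansion of $I_\nu$ \cite{NIST} give
\begin{align}
&x=1+\tfrac25r+O(r^2), &&E=1+\tfrac45r+O(r^2), &&r\to0,\label{small}\\
&x=\sqrt r+\tfrac18+O(r^{-1/2}), &&E=r+\tfrac14\sqrt r+O(1),
&&r\to\infty.\label{large}
\end{align}
The expansion (\ref{large}) holds in a complex sector and can be
differentiated.

To bound $c$ and $\cD$ for all $r>0$, we note that
$\theta\tau_k=\tau_k(1-\tau_k)$ and introduce the mean
\begin{equation*}
\langle\phi\rangle=\frac{3}{2X}\sum_k\tau_k(1-\tau_k)\phi(\tau_k),
\qquad X=\theta x=\frac32\sum_k\tau_k(1-\tau_k).
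\end{equation*}
Its weights are positive and sum to one. Repeated differentiation
yields
\begin{gather*}
\theta^2x=X\langle1-2\tau\rangle,\qquad
\theta^3x=X\langle1-6\tau+6\tau^2\rangle,\\
\theta^4x=X\langle1-14\tau+36\tau^2-24\tau^3\rangle.
\end{gather*}
By Eq.(\ref{ric}), $E=r+x-\frac32\theta x$, and so
\begin{equation}\label{moments}
\theta(\theta-1)E=X\langle4\tau-9\tau^2\rangle,\qquad
\theta^2(1-\theta)E=X\langle-8\tau+39\tau^2-36\tau^3\rangle.
\end{equation}
On the other hand, $E=x^2$ gives $\theta E=2xX$ and
$\theta(\theta-1)E=2X^2-4xX\langle\tau\rangle$. Comparing the two
forms, we find
\begin{equation}\label{ident}
c=\frac{\langle4\tau-9\tau^2\rangle}{2x},\qquad
2X=4x\langle\tau\rangle+\langle4\tau-9\tau^2\rangle.
\end{equation}
Now $4\tau-9\tau^2\le\frac49$, and the second identity implies
$2X>(x+1)\langle4\tau-9\tau^2\rangle$. Therefore
\begin{equation}\label{cbound}
c\le\frac{2}{9x}<\frac13,\qquad c<\frac{X}{x(x+1)}.
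\end{equation}
The last term of $\cD$ equals $2X^2(1-c)$. Inserting
Eqs.(\ref{moments}) and (\ref{ident}) into (\ref{cD}), we get
\begin{equation*}
\frac{\cD}{X}=\Big\langle4\Big(x-1-\frac Xx\Big)\tau
+\Big(30+\frac{9X}{x}\Big)\tau^2-36\tau^3\Big\rangle.
\end{equation*}
For every $k$ we have
$x-1-X/x\ge x-1-X=\frac32\sum_l\tau_l^2\ge\frac32\tau_k^2$. It follows
that
\begin{equation}\label{DGS}
\cD\ge30X\langle\tau^2(1-\tau)\rangle>0.
\end{equation}

By Eqs.(\ref{curv}) and (\ref{cbound}), $\R$ increases with $r$ from
$12H_\infty^2$, so $\rho_{GDE}=\eta\R/12H$ is positive. Since
$\rho_{GDE}\propto E-r$, Eqs.(\ref{small}) and (\ref{large}) show that
$\omega_{GDE}\to-\frac12$ in the past and $\omega_{GDE}\simeq-1-r/5$
at late times. The history thus passes from a quintessence epoch to a
phantom epoch and has no big rip. The reconstruction (\ref{unique}) is
\begin{equation}\label{fGS}
f(\T)=\sqrt{\T}\bigg[1-\frac{I_{-1/3}^2(\zeta)}{I_{2/3}^2(\zeta)}\bigg],
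\qquad \zeta=\frac{4(\T)^{1/4}}{\sqrt3\,\eta}.
\end{equation}
Equation (\ref{large}) gives $\nu_s^2=c\simeq-1/(16\sqrt r)$ at large
$r$. This model is unstable in the matter era for every $\eta>0$.

\subsection{Generalized Ghost Dark Energy Model}

Here $\rho_{GDE}=\alpha H+\beta H^2$, with $\alpha>0$ and $\beta<3$ so
that a matter era and a de Sitter state both exist. We take
$b=1-\beta/3$ and $H_\infty=\alpha/3b$. The Friedmann equation becomes
$x^2-x=r$, with the known solution \cite{Cai2}
\begin{equation}\label{xGG}
x=\frac{s+1}{2},\qquad s=\sqrt{1+4r}\ge1.
\end{equation}
Using $\theta s=(s^2-1)/2s$, we obtain
\begin{equation}\label{cGG}
\frac{\theta x}{x}=\frac{s-1}{2s},\quad E'=\frac{s+1}{s},\quad
c=-\frac{s-1}{2s^2},\quad \cR=\frac{(s+1)^2(s+3)}{4s}.
\end{equation}
Since $\theta^2(1-\theta)E=-(c+c^2+\theta c)\,\theta E$, we also have
\begin{equation}\label{DGG}
\cD=\frac{(s-1)(2s^3+2s^2-s+3)}{4s^4}\,\theta E\ge0.
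\end{equation}
The EoS parameter is
\begin{equation*}
1+\omega_{GDE}=\frac{s-1}{2s}\,\frac{\alpha+2\beta H}{\alpha+\beta H}.
\end{equation*}
It stays above $-1$ for $\beta\ge0$. For $-3<\beta<0$ it crosses from
phantom to quintessence values at $H=\alpha/2|\beta|$. The
reconstruction (\ref{unique}) is
\begin{equation}\label{fGG}
f(\T)=-\alpha H-\beta H^2,\qquad
H=\frac{\alpha+\sqrt{\alpha^2+12b\sqrt{\T}}}{6b}.
\end{equation}
By Eq.(\ref{cGG}), $\nu_s^2=c<0$ at every finite time, so this model
is unstable for all the allowed values of $\alpha$ and $\beta$.

\section{Reconstruction of $f(\R,\T)=f_1(\R)+f_2(\T)$ Gravity Model}

Both models can be treated at once. We call a history \emph{regular}
if $x(r)$ is smooth for $r\ge0$, $x(0)=1$, and
\begin{gather}
x'>0,\qquad c<\tfrac13,\qquad \cD\ge0\qquad\text{for } r\ge0,
\label{reg1}\\
x=\sqrt r+O(1),\qquad \frac{\theta x}{x}=\frac12+O(r^{-1/2})\qquad
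\text{as } r\to\infty.\label{reg2}
\end{gather}
Section \textbf{3} shows that both ghost histories are regular. So is
$\Lambda$CDM with dust, for which $E=1+r$. A regular history has
$\cR'>0$ and $E'\to1$ as $r\to\infty$.

We fix a regular history and an admissible $f_2$. In the variables
(\ref{vars}), Eq.(\ref{fr2}) reads
\begin{equation}\label{thetaform}
\theta^2F+\Big(\frac13+\frac{\theta x}{x}\Big)\theta F
-\frac23\frac{\theta x}{x}F=-\frac{brh}{3x^2}.
\end{equation}
Multiplying by $xr^{-2/3}$, we have
\begin{equation}\label{SL}
(\cP F')'=\cQ\,(F-G),\qquad \cP=xr^{4/3},\quad
\cQ=\frac23r^{1/3}x',\quad G=\frac{bh}{E'}.
\end{equation}

We begin with the homogeneous equation. The function
$\cP^{-1}\int_0^r\cQ$ is bounded near $r=0$, so iteration of
$u=1+\int_0^r\cP^{-1}\int_0^{\bar r}\cQ u$ converges to a solution
$u\ge1$. It satisfies
\begin{equation*}
K\equiv\cP u'=\int_0^r\cQ u\,d\bar r,
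\end{equation*}
and so $u'>0$ everywhere, with $u'(0)=x'(0)/2$. An independent
solution is $u\int dr/(\cP u^2)$, which diverges as $r^{-1/3}$ at
$r=0$.

At large $r$ we use Levinson's theorem \cite{CL}. It states that an
integrable perturbation of a constant linear system with distinct real
eigenvalues has a basis of solutions asymptotic to the unperturbed
ones. By Eq.(\ref{reg2}) it applies in the variable $\ln r$, with
characteristic equation $\lambda^2+\frac56\lambda-\frac13=0$. One root
is negative and the other is
\begin{equation}\label{sigma}
\sigma=\frac{\sqrt{73}-5}{12}\approx0.295.
\end{equation}
Since $u\ge1$, it contains the growing solution. Writing $\asymp$ for
equality up to factors bounded above and away from zero, we get
\begin{equation}\label{asym}
u\asymp r^\sigma,\qquad K\asymp r^{\sigma+5/6},\qquad
\int_r^\infty\frac{d\bar r}{\cP u^2}\asymp\frac1{Ku}\qquad
(r\to\infty).
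\end{equation}

We now impose the three conditions (\ref{S2}) in turn.

\medskip\noindent\textbf{Positivity of $F$.} Define the weighted mean
\begin{equation}\label{Gbar}
\bar G(r)=\frac1{K(r)}\int_0^r\cQ uG\,d\bar r>0,\qquad \bar G(0)=G(0).
\end{equation}
Because $\cR'>0$, a stable $F$ is positive and increasing in $r$, and
is therefore bounded at $r=0$. Equation (\ref{SL}) is equivalent to
$[\cP u^2(F/u)']'=-\cQ uG$. In integrating it from $r=0$, a nonzero
constant would add the solution that diverges there. Hence
\begin{equation}\label{first}
\Big(\frac Fu\Big)'=-\frac{\bar Gu'}{u^2},\qquad\text{that is,}\qquad
F'=\frac{u'}{u}\,(F-\bar G).
\end{equation}
The ratio $F/u$ is strictly decreasing. It stays positive if and only
if it has a limit $A\ge0$ as $r\to\infty$, and then $F$ equals
\begin{equation}\label{FA}
F_A(r)=u(r)\bigg[A+\int_r^\infty\frac{\bar Gu'}{u^2}\,d\bar r\bigg].
\end{equation}
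Such solutions exist exactly when this integral converges. All the
integrands are positive, so we may exchange the order of integration,
\begin{equation*}
\int_0^\infty\frac{\bar Gu'}{u^2}\,dr
=\int_0^\infty\cQ Gu\bigg(\int_r^\infty\frac{d\bar r}{\cP u^2}\bigg)dr.
\end{equation*}
Here $\cQ G=br^{1/3}h/3x$. By Eq.(\ref{asym}), the last integrand is
$\asymp hr^{-1-\sigma}$ at large $r$. Convergence is thus equivalent
to
\begin{equation}\label{crit}
\int_{\rho_*}^\infty\frac{1-\rho f_{2\T}(\rho^2)}{\rho^{1+\sigma}}\,
d\rho<\infty.
\end{equation}

\medskip\noindent\textbf{Positivity of $f_{1\R\R}$.} Assume
Eq.(\ref{crit}). The sign of $f_{1\R\R}=F'/\R'$ is that of $F'$, and
Eq.(\ref{first}) gives
\begin{equation}\label{Z}
F_A'=u'\,(A-Z),\qquad
Z(r)=\frac{\bar G}{u}-\int_r^\infty\frac{\bar Gu'}{u^2}\,d\bar r.
\end{equation}
The integral in $Z$ tends to zero as $r\to\infty$. Since $K\bar G$
increases, this integral is at least
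$K\bar G\int_r^\infty d\bar r/(\cP u^2)\asymp\bar G/u$, so $\bar G/u$
tends to zero too. Thus $Z$ is continuous for $r\ge0$ and vanishes at
infinity, and $A_c=\sup Z$ is finite and non-negative. Every $A>A_c$
gives $f_{1\R\R}>0$ for all $r\ge0$.

\medskip\noindent\textbf{Positivity of $M^2$.} This follows from the
other two conditions. Apply the operator on the left of
Eq.(\ref{thetaform}) to $\cR=4E-3\theta E$. Using
$E\,\theta x/x=\frac12\theta E$ and $\theta^2E=(1+c)\theta E$, the
result is $3\cD$. Equivalently,
$(\cP\cR')'-\cQ\cR=3xr^{-2/3}\cD$. The function
$W=\cP(F\cR'-F'\cR)$ vanishes at $r=0$ and obeys
\begin{equation}\label{W}
W'=3xr^{-2/3}\cD F+\cQ G\cR\ge\cQ G\cR.
\end{equation}
Consequently,
\begin{equation}\label{mass}
M^2=\frac{H_\infty^2W}{\cP F'}\ge\frac{H_\infty^2}{\cP F'}
\int_0^r\cQ G\cR\,d\bar r>0.
\end{equation}
As $r\to0$ the lower bound tends to $bH_\infty^2h(0)/F'(0)$, so $M^2$
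is positive at the end point as well.

\medskip\noindent\textbf{High-curvature limit.} We say that a
reconstruction has a \emph{GR limit} if $F$ tends to a finite
$F_\infty$ as $\R\to\infty$. Since $u\to\infty$, this requires $A=0$.
We have $u(r)\int_r^\infty u'u^{-2}d\bar r=1$, so $F_0(r)$ is a
weighted mean of $\bar G$ over $(r,\infty)$. In turn, $\bar G(r)$ is a
mean of $G$ over $(0,r)$ whose total weight $K$ diverges. An
admissible $h$ is non-decreasing, so $G$, $\bar G$ and $F_0$ all tend
to $bh(\infty)$. Hence $F_0$ has a GR limit if and only if $h$ is
bounded. In that case $f_1\sim F_\infty\R$ and
$\varepsilon\sim h(\infty)\rho$, which is GR with dust. If $F_0$ is
also stable, then Eq.(\ref{first}) gives $G(0)<F_0(0)<F_\infty$, or
\begin{equation}\label{nec}
\frac{h(0)}{E'(0)}<h(\infty)<\infty.
\end{equation}

There is also a simple sufficient condition. By Eqs.(\ref{sound}) and
(\ref{cD}),
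\begin{equation}\label{logG}
\theta\ln G=\nu_s^2-c.
\end{equation}
Suppose that $\nu_s^2\ge c$ everywhere, with strict inequality
somewhere. Then $G$ is non-decreasing and not constant. Its mean
$\bar G$ is non-decreasing and stays strictly below its limit. The
mean of $\bar G$ over $(r,\infty)$ therefore exceeds $\bar G(r)$, which
says that $Z<0$ for all $r\ge0$. Thus a negative $c$, which made the
models of section \textbf{3} unstable, favors stability when $f_1$ is
nonlinear.

\medskip\noindent\textbf{Homogeneous perturbations.} A stable
reconstruction fixes $f_1$ for $\R\ge12H_\infty^2$. Since $F'(0)>0$,
$\R$ is a $C^1$ function of $F$ up to the end point, and we continue
it to slightly smaller $F$ in any $C^1$ manner. The trace of
Eq.(\ref{field}) is
\begin{equation}\label{trace}
\ddot F+3H\dot F+\frac13(2f_1-F\R)=\frac13(\varepsilon-3p).
\end{equation}
Near the end point, Eq.(\ref{fr1}) can be solved for $H$ because
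$FH_\infty\neq0$. Equation (\ref{trace}) and the continuity equation
then form a $C^1$ autonomous system for $(F,\dot F,\rho)$. The end
point is an equilibrium, since Eq.(\ref{fr1}) gives
$2f_1-F\R=4\varepsilon=\varepsilon-3p$ there. We also have
$\nu_s^2(0)=0$, as otherwise $\ln h$ would diverge at $\rho=0$. The
linearized system is
\begin{equation}\label{lin}
\delta\ddot F+3H_\infty\delta\dot F+M^2(0)\,\delta F=\frac13h(0)\rho,
\qquad \dot\rho=-3H_\infty\rho.
\end{equation}
As in vacuum $f(\R)$ gravity \cite{DFT}, $M^2(0)>0$ makes the real
parts of all the eigenvalues negative, so the equilibrium is
asymptotically stable. Solutions depend continuously on their initial
data. Hence every flat FRW solution that starts close enough to the
given history, at any chosen time, enters the basin of attraction. Its
deviations $\delta H$, $\delta F$ and $\delta\rho$ then decay
exponentially. We have proved the following result.

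\medskip\noindent\textbf{Theorem.} \emph{Let the history be regular
and let $f_2$ be admissible.}
\begin{enumerate}
\item[(i)] \emph{A stable reconstruction exists if and only if
Eq.(\ref{crit}) holds. The stable reconstructions are exactly the
functions (\ref{FA}) with $A>Z(r)$ for all $r\ge0$, with $f_1$ given
by Eq.(\ref{fr1}). They include every $A>A_c$.}
\item[(ii)] \emph{Among them only $F_0$ can have a GR limit, and this
requires Eq.(\ref{nec}).}
\item[(iii)] \emph{Suppose that Eq.(\ref{crit}) holds and that
$\nu_s^2\ge c$ everywhere, with strict inequality somewhere. Then
every $F_A$ with $A\ge0$ is stable. If $h$ is bounded, $F_0$ has a GR
limit with $F_\infty=bh(\infty)$.}
\item[(iv)] \emph{In every stable reconstruction, small flat FRW
perturbations of the history decay as $t\to\infty$.}
\end{enumerate}

As a first application, take $f_2=\beta_3(\T)^n$ with $n>\frac12$ and
$\beta_3\neq0$. Then $h=1-n\beta_3\rho^{2n-1}$ and
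$\nu_s^2=(2n-1)(h-1)/h$. This $f_2$ is admissible exactly when
$\beta_3<0$ and $n\le1$, and Eq.(\ref{crit}) becomes $2n-1<\sigma$.
For either ghost model, a stable reconstruction therefore exists if
and only if
\begin{equation}\label{power}
\beta_3<0,\qquad n<\frac{7+\sqrt{73}}{24}\approx0.648.
\end{equation}
The term $\beta_3\T$ used in \cite{Gul} is excluded for both signs of
$\beta_3$.

\subsection{Garcia-Salcedo GDE Model}

With $x(r)$ given by Eq.(\ref{xGS}), we choose
\begin{equation}\label{f2GS}
f_2(\T)=2\int_0^{\sqrt{\T}}\frac{d\rho}{1+x(3\rho/\eta^2)}.
\end{equation}
Equations (\ref{fluid}) and (\ref{sound}) give
\begin{equation}\label{hGS}
h=\frac{x}{1+x},\qquad \nu_s^2=\frac{X}{x(x+1)}.
\end{equation}
Here $h$ increases from $\frac12$ to $1$. Since $0\le X\le x-1$, we
have $0\le\nu_s^2<1$, so $f_2$ is admissible. The second inequality in
Eq.(\ref{cbound}) states that $\nu_s^2>c$ for $r>0$. By part (iii) of
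the theorem, the model
\begin{equation}\label{modelGS}
f(\R,\T)=\Big[F_0\R+2\varepsilon-6H^2(F_0-3\theta F_0)\Big]_{r=r(\R)}
+f_2(\T)
\end{equation}
is stable at all times, where $r(\R)$ is the inverse of
Eq.(\ref{curv}). It has $\frac58=G(0)<F_0<1$ and $F_0\to1$ at high
curvature. It reproduces the history (\ref{xGS}) exactly, including
the passage from quintessence to phantom behavior. By part (iv), the
de Sitter state, a saddle in the original DE model, is now an
attractor.

Neither sector of the theory can be omitted. Section \textbf{3.1}
shows that $f_1=\R$ is unstable. Moreover $E'(0)=\frac45$, so
Eq.(\ref{nec}) requires
\begin{equation}\label{fivefour}
h(\infty)>\frac54\,h(0).
\end{equation}
Pure $f(\R)$ gravity has $h=1$ and violates this inequality. It
therefore has no stable reconstruction of the Garcia-Salcedo history
with a GR limit, whereas $f(\R,\T)$ gravity does.

\subsection{Generalized Ghost Dark Energy Model}

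For the GGDE we have $c<0\le\nu_s^2$ for $r>0$. Part (iii) thus
applies to every admissible $f_2$ that satisfies Eq.(\ref{crit}),
including $f_2=0$. The stable reconstructions are precisely the $F_A$
with $A\ge0$.

One of them is elementary. In the variable $s$, Eq.(\ref{SL}) becomes
\begin{equation}\label{sform}
bh=\frac{s+1}{s}F-\frac{(s+1)^2}{4s^3}
\Big[(8s^2-3s+3)F_s+3s(s^2-1)F_{ss}\Big].
\end{equation}
It is solved by
\begin{equation}\label{exF}
F=b\,\frac{s+1}{s+2},\qquad h=\frac{(s+1)^2N}{4s^3(s+2)^3},\qquad
N=4s^4+14s^3+3s^2-3s-6.
\end{equation}
The corresponding squared sound speed is
\begin{equation}\label{exsound}
\nu_s^2=\frac{(s-1)B}{2s^2(s+2)N},\qquad
B=2s^5+16s^4+3s^3+33s^2+60s+36.
\end{equation}
We can write $N=12+(s-1)C$ with $C=4s^3+18s^2+21s+18$. For $s\ge1$,
\begin{equation*}
s^2(s+2)C=4s^6+26s^5+57s^4+60s^3+36s^2\ge B.
\end{equation*}
Hence $0\le\nu_s^2<\frac12$, and $h$ increases from $\frac49$ to $1$.
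The function $F$ is positive and bounded, so it is the solution $F_0$
and is stable. Integrating $F\,d\R$ and using Eq.(\ref{fr1}), we
obtain
\begin{align}\label{modelGG}
f(\R,\T)={}&b\R+2\sqrt{\T}+\frac{\alpha^2}{12b}\bigg[L(s_2)-L(s_1)
\nonumber\\
&-\frac{(s_2+1)^2(2s_2^3+4s_2^2+9s_2+9)}{s_2(s_2+2)^2}\bigg],
\end{align}
where
\begin{equation*}
L(s)=2s+\frac{3}{2s}+\frac34\ln s+\frac14\ln(s+2),
\end{equation*}
and $s_1(\R)\ge1$ and $s_2(\T)$ are defined by
\begin{equation*}
\frac{(s_1+1)^2(s_1+3)}{s_1}=\frac{12b^2\R}{\alpha^2},\qquad
s_2=\sqrt{1+\frac{12b\sqrt{\T}}{\alpha^2}}.
\end{equation*}
For all $\alpha>0$ and $\beta<3$, this model reproduces the GGDE
history exactly, is stable at all times and has a GR limit.

Stability also forces $F$ to vary. The bounded function
$\tilde F=b[1-1/(3s+3)]$ solves Eq.(\ref{sform}) with
\begin{equation*}
\tilde h=1+\frac1{2s}-\frac1{4s^2}-\frac1{4s^3}\ge1.
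\end{equation*}
The derivation of Eq.(\ref{FA}) used only that $h$ is positive and
continuous, so $\tilde F$ is the solution $F_0$ for $\tilde h$. The
map from $h$ to $F_0$ is linear and preserves inequalities. Any
bounded admissible $h$ obeys $h\le h(\infty)\tilde h$, which gives
$F_0\le h(\infty)\tilde F$. Every stable GGDE reconstruction with a GR
limit therefore satisfies
\begin{equation}\label{run}
1-\frac{F}{F_\infty}\ge\frac{H_\infty}{6H}=\frac{1-\Omega}{6},\qquad
\Omega=\frac{\rho}{3bH^2},
\end{equation}
whatever the choice of $f_2$. This is the GGDE counterpart of the
minimal variation found for $\Lambda$CDM in \cite{CP}.

\subsection{Truncated Field Equations}

The field equations of \cite{Gul} omit the second metric derivative of
$\mathbb L_m$. For dust of density $\varrho$, and in our sign
conventions, they again take the form (\ref{field}), but with
\begin{equation}\label{trunc}
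p=\frac12f_2(\varrho^2),\qquad
\varepsilon+p=\varrho\Big(1+\frac{dp}{d\varrho}\Big).
\end{equation}
The source is still a barotropic fluid, conserved by the Bianchi
identity, and the theorem depends on $f_2$ only through this fluid. If
$\varrho$ is itself required to be conserved, then
$d\varepsilon/d\varrho=(\varepsilon+p)/\varrho$, which gives
$\varrho\,d^2p/d\varrho^2=dp/d\varrho$. Thus
$f_2=\beta_3\T+\text{const}$ and $h=1+\beta_3\varrho$, and the theorem
allows only $\beta_3=0$.

Without that requirement, both of our stable models carry over. Their
fluids have $0<\nu_s^2\le1$ for $\rho>0$, so $w=\varepsilon+p$ is a
function of $p$ with $2\le dw/dp<\infty$. Equation (\ref{trunc}) asks
for a solution of
\begin{equation}\label{dict}
\frac{d\varrho}{dp}=\frac{\varrho}{w-\varrho}.
\end{equation}
This slope is at most $1\le\frac12dw/dp$ where $\varrho\le w/2$, and it
diverges as $\varrho\to w$. A solution followed toward smaller $p$
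therefore cannot leave the strip $w/2\le\varrho<w$. Take solutions
that start on $\varrho=w/2$ at values of $p$ increasing to $\sup p$.
They form a non-decreasing sequence bounded by $w$. The limit stays
strictly below $w$, since a solution close to $\varrho=w$ reaches that
curve after a small increase of $p$. The limit is thus a global
solution of Eq.(\ref{dict}), increasing from $0$ to $\infty$. With
$f_2(\varrho^2)=2p$ and the same $f_1$, the truncated equations
coincide with Eq.(\ref{field}). They have the same solutions and the
same perturbations.

\section{Conclusions}

We have reconstructed $f(\R,\T)$ gravity from the exact Garcia-Salcedo
GDE and GGDE histories and have tested stability on the modes that
propagate. The big rip background of \cite{Gul} admits no stable model
of the form $f_1(\R)+f_2(\T)$, by Eq.(\ref{rip}). On the exact
histories the answer depends on the functional form.
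\begin{itemize}
\item $f(\R,\T)=\R+2f(\T)$
\end{itemize}
The reconstructions are unique and are given by Eqs.(\ref{fGS}) and
(\ref{fGG}). The first has a negative squared sound speed in the
matter era, and the second at every finite time. No choice of
parameters removes the instability.
\begin{itemize}
\item $f(\R,\T)=f_1(\R)+f_2(\T)$
\end{itemize}
For an admissible $f_2$, a stable reconstruction exists if and only if
Eq.(\ref{crit}) holds, and all of them have the form (\ref{FA}). For
powers of $\T$ this gives the sharp bound (\ref{power}). The models
(\ref{modelGS}) and (\ref{modelGG}) are stable throughout the
evolution, approach GR at high curvature and end in an attracting de
Sitter state. The first crosses the phantom divide, and the second
does so for $-3<\beta<0$. For the Garcia-Salcedo history, stability
together with a GR limit requires the $\T$ term.

Two limitations should be kept in mind. First, we have considered dust
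only. The exponent $\sigma$ comes from continuing the matter era to
$a\to0$, and a radiation era needs a separate analysis. Second,
stability does not imply agreement with observations. For
$\Omega=0.3$, Eq.(\ref{run}) makes $F$ vary by more than $11\%$, far
above the level of about $10^{-6}$ needed to screen the scalaron in
the Galaxy \cite{HS}. We therefore do not claim that these models pass
local tests of gravity. For the GGDE, a stable theory with a GR limit
and a smaller variation would have to lie outside the class
$f_1(\R)+f_2(\T)$.\\\\
\textbf{Data Availability:} This work is analytic and involves no data
or numerical computation.

\end{document}
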